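\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[top=25mm, bottom=25mm, left=28mm, right=28mm]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newcommand{\eps}{\varepsilon}
\newcommand{\R}{\mathbb{R}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\one}{\mathbf{1}}

\title{Simultaneous cuts with bounded error via eigenvalues}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Every graph has a cut containing at least half of its edges. We prove that any $\ell$ graphs $G_1,\dots,G_\ell$ on the same vertex set have a common bisection which contains at least $e(G_i)/2-O_\ell(1)$ edges of each $G_i$. This answers a question of K\"uhn and Osthus, who obtained the error term $\sqrt{\ell e(G_i)/2}$. It also gives a version of the Koml\'os--Sulyok theorem on switching rows and columns for several matrices at once. Our proof builds on a recent connection, found by Janzer, Tomon and Yip, between the eigenvalues of principal submatrices and quadratic optimisation over the cube. We use their theorem to find superlogarithmically many non-positive eigenvalues in every non-negative combination of $\ell$ adjacency matrices, and we then extend their saturation argument to several quadratic forms.
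\end{abstract}

\section{Introduction}

In many partitioning problems, a random partition is good on average for each of several quantities, and the difficulty is to find one partition which is good for all of them. A basic example concerns cuts. A random bipartition of a graph with $m$ edges cuts $m/2$ edges in expectation, and Edwards \cite{Edwards} showed that some bipartition cuts $m/2+\Omega(\sqrt m)$ edges. In this paper, we study how much of the first bound survives when the same bipartition has to serve several graphs.

\subsection{Simultaneous cuts}

In 2004, Bollob\'as and Scott \cite{BS} asked how many edges of each of two $m$-edge graphs on the same vertex set can always be cut by a common bipartition. Rautenbach and Szigeti \cite{RS} noticed that the answer can be less than $m/2$: the complete graph $K_5$ is the union of two $5$-cycles, and no cut contains three edges of both. K\"uhn and Osthus \cite{KO} showed that the loss is of lower order, for any fixed number of graphs.

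\begin{theorem}[K\"uhn--Osthus \cite{KO}]\label{thm:KO}
Any graphs $G_1,\dots,G_\ell$ on a vertex set $V$ have a common cut $(T,V\setminus T)$ with
$$e_{G_i}(T,V\setminus T)\geq \frac{e(G_i)}{2}-\sqrt{\frac{\ell e(G_i)}{2}}\qquad\text{for all }i\in[\ell].$$
\end{theorem}

Better bounds are available when the degrees are small. If all the graphs have maximum degree at most $\Delta$, then, as noted in \cite{KO}, a theorem of Bollob\'as and Scott \cite{BS} gives an error term depending only on $\ell$ and $\Delta$. For two graphs, Rautenbach and Szigeti \cite{RS} obtained the error term $\Delta^3$, and Patel \cite{Patel} improved this to $\Delta/2$. In the journal version of their paper, K\"uhn and Osthus \cite{KO} raised the question of whether the error term can be bounded in terms of $\ell$ alone. We show that it can. Moreover, the cut may be taken to be a \emph{bisection}, meaning that the sizes of its two sides differ by at most one.

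\begin{theorem}\label{thm:main}
For every positive integer $\ell$ there is a constant $f(\ell)$ with the following property. Any graphs $G_1,\dots,G_\ell$ on a vertex set $V$ have a common bisection $(T,V\setminus T)$ with
$$e_{G_i}(T,V\setminus T)\geq \frac{e(G_i)}{2}-f(\ell)\qquad\text{for all }i\in[\ell].$$
\end{theorem}

The graphs may share edges, but it is essential that each of them is simple. Repeating every edge of the two $5$-cycles many times shows that the statement is false for multigraphs. We in fact prove the following more flexible result, of which Theorem \ref{thm:main} is the case $p=1$.

\begin{theorem}\label{thm:parts}
Let $G_1,\dots,G_\ell$ be graphs on $V$, and let $V_1,\dots,V_p$ be a partition of $V$. Then there is a cut which bisects every $V_j$ and contains at least $e(G_i)/2-O_{\ell,p}(1)$ edges of every $G_i$.
\end{theorem}

\subsection{Balancing matrices}

Confirming a conjecture of Moser, Koml\'os and Sulyok \cite{KS} proved that the rows and columns of any large square $\pm1$ matrix can be multiplied by signs so that the sum of the entries is at most $2$ in absolute value. Beck and Spencer \cite{BeckSpencer} gave a deterministic proof which works for every size. Although Theorem \ref{thm:parts} is one-sided, it implies a simultaneous version of this two-sided statement.

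\begin{corollary}\label{cor:matrices}
Let $M_1,\dots,M_\ell$ be $m\times n$ matrices with entries in $\{-1,0,1\}$. Then there exist $x\in\{\pm1\}^m$ and $y\in\{\pm1\}^n$ such that $|x^TM_iy|=O_\ell(1)$ for all $i\in[\ell]$.
\end{corollary}

\subsection{Eigenvalues}

Finding a large cut amounts to making the quadratic form of the adjacency matrix small on the cube. Our starting point is the following result, which Janzer, Tomon and Yip used to obtain sharp bounds on positive discrepancy.

\begin{theorem}[Janzer--Tomon--Yip \cite{JTY}]\label{thm:JTY}
Let $1\leq n'\leq n$, and let $M$ be a real symmetric $n\times n$ matrix in which each principal submatrix of order $n'$ has an eigenvalue that is at least $\lambda$. Then $v^TMv\geq\lambda(n-n'+1)$ for some $v\in[-1,1]^n$.
\end{theorem}

Their proof takes an extremal vector among those satisfying a quadratic inequality. If too many of its coordinates lie strictly between $-1$ and $1$, then an eigenvector supported on these coordinates allows one to push it further. We run this argument for $\ell$ quadratic forms at once, while also maintaining $C\log n$ linear equations, where $C$ is a large constant. For this we need more than $C\log n$ non-positive eigenvalues in every large principal submatrix. Ramsey's theorem only supplies a small multiple of $\log n$. We get past this barrier by applying Theorem \ref{thm:JTY} in the contrapositive direction.

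\begin{theorem}\label{thm:inertia}
Let $N$ be sufficiently large in terms of $q$. Let $M$ be a symmetric $N\times N$ matrix with zero diagonal, whose entries are non-negative and take at most $q$ distinct values. Then $M$ has at least $(\log N)^{5/4}$ non-positive eigenvalues.
\end{theorem}

The saturation argument then yields a fractional cut which is good for all the graphs and has $n^{o(1)}$ fractional coordinates. However, rounding even one coordinate can cost polynomially many edges. To repair this, we set aside \emph{switches}: signed sets of vertices whose overall signs are chosen at the very end. The effects of the switches grow geometrically, so $O(\log n)$ of them suffice, and the linear equations keep their effects fixed. Whenever a fractional cut is too expensive to round, we use a scaled-down copy of it to build stronger switches. The idea of cancelling an error with a slowly growing sequence of terms also underlies the proof of Beck and Spencer \cite{BeckSpencer}.

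\medskip
\noindent\textbf{Organisation.} Section \ref{sec:prelim} contains notation and standard tools. Theorem \ref{thm:inertia} is proved in Section \ref{sec:inertia}, and it is used to find fractional cuts in Section \ref{sec:fractional}. The switches are constructed in Section \ref{sec:absorb}. We deduce Theorem \ref{thm:parts} and Corollary \ref{cor:matrices} in Section \ref{sec:main}.

\section{Preliminaries}\label{sec:prelim}

Let $G_1,\dots,G_\ell$ be graphs on an $n$-element set $V$, with adjacency matrices $A_1,\dots,A_\ell$. For $x,y\in\R^V$, define
$$B(x,y)=(x^TA_1y,\dots,x^TA_\ell y)\in\R^\ell\qquad\text{and}\qquad Q(x)=\tfrac12B(x,x),$$
so that $Q(x+y)=Q(x)+B(x,y)+Q(y)$. The cut given by $x\in\{\pm1\}^V$ contains $(e(G_i)-Q(x)_i)/2$ edges of $G_i$. Our aim is therefore to bound $Q(x)$ from above.

Inequalities in $\R^\ell$ are coordinatewise, $\one$ is the all-one vector, $q^+$ is the positive part of a vector $q$, and $|\cdot|$ is the Euclidean norm. Implied constants may depend on $\ell$. We write $\chi_v$ for the indicator vector of a vertex $v$, and we call vectors \emph{disjoint} if their supports are disjoint. A coordinate is \emph{saturated} if it equals $\pm1$. The \emph{height} of $x$ is $h(x)=\max_{v\in V}|B(x,\chi_v)|$. Clearly,
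$$|B(x,y)|\leq h(x)\|y\|_1\qquad\text{and}\qquad h(x)=O(\|x\|_1).$$

Let $\cP$ be a partition of a set $U\subseteq V$. A vector is \emph{balanced} if it is supported on $U$ and sums to zero on every class of $\cP$. A \emph{pair} is a vector $\chi_u-\chi_v$, where $u$ and $v$ are distinct vertices of the same class. The \emph{values} of $\cP$ are the vectors $B(\xi,\eta)$, where $\xi$ and $\eta$ are disjoint pairs. All values belong to $\cA=\{-2,\dots,2\}^\ell$, and refining a partition creates no new values.

\begin{lemma}\label{lem:pairs}
Let $W\leq\R^\ell$ be a subspace containing all values of $\cP$.
\begin{enumerate}
\item[(a)] Every pair $\xi$ satisfies $Q(\xi)\leq0$.
\item[(b)] Every balanced $x$ is a non-negative combination, of total weight $\|x\|_1/2$, of pairs inside its support.
\item[(c)] If $x$ and $y$ are disjoint and balanced, then $B(x,y)\in W$.
\item[(d)] If $x\in\{0,\pm1\}^V$ is balanced, then $Q(x)\leq w$ for some $w\in W$.
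\end{enumerate}
\end{lemma}

\begin{proof}
We have $Q(\chi_u-\chi_v)_i=-(A_i)_{uv}$, which gives (a). For (b), match the positive mass of $x$ to its negative mass within each class. Part (c) follows by bilinearity. For (d), write $x$ as a sum of disjoint pairs and use (a).
\end{proof}

Hoffman \cite{Hoffman} proved that if a system $Mz\geq q$ has a solution, then it has one with $|z|\leq C_M|q^+|$, where $C_M$ depends only on $M$. As $\cA$ has finitely many subsets, this has the following consequence.

\begin{lemma}\label{lem:hoffman}
Let $W_0$ and $W$ be subspaces spanned by subsets of $\cA$. If $q\leq w_0+w$ for some $w_0\in W_0$ and $w\in W$, then these vectors can be chosen so that $|w|=O(|q^+|)$.
\end{lemma}

The next lemma is the floating variable argument of Beck and Fiala \cite{BF} and of B\'ar\'any and Grinberg \cite{BG}.

\begin{lemma}\label{lem:round}
Suppose that all classes of $\cP$ have even size. Let $y\in[-1,1]^V$ be balanced, and let $k$ linear functionals be given. Then there are balanced vectors $\delta_1,\delta_2$, supported on the unsaturated coordinates of $y$, such that $y+\delta_1+\delta_2$ is saturated on $U$, the functionals vanish on $\delta_1$, and $\|\delta_2\|_1\leq4k$.
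\end{lemma}

\begin{proof}
By parity, no class contains exactly one unsaturated coordinate. Hence, if there are $r>2k$ unsaturated coordinates, then they meet at most $r/2$ classes, and they support a non-zero balanced vector on which the functionals vanish. Move along this vector until another coordinate is saturated, and repeat until $r\leq2k$. This gives $\delta_1$. Continuing without the functionals gives $\delta_2$.
\end{proof}

Finally, we use Azuma's inequality in the following form. If a martingale starts at $0$ and makes at most $T$ steps, each of size at most $a$, then the probability that its absolute value ever exceeds $\lambda a\sqrt T$ is at most $2e^{-\lambda^2/2}$.

\section{Non-positive eigenvalues}\label{sec:inertia}

To prove Theorem \ref{thm:inertia}, we first use Theorem \ref{thm:JTY} to show that a counterexample has a large submatrix which factorises through short vectors. We then find almost constant rectangles in this submatrix with random half-spaces. This second step adapts the proof by Rothvoss \cite{Rothvoss} of Lovett's bound for the log-rank problem \cite{Lovett}.

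\begin{proof}[Proof of Theorem \ref{thm:inertia}]
In this proof, implied constants depend on $q$. Let $k=\lfloor(\log N)^{5/4}\rfloor$, and suppose that $M$ has at most $k$ non-positive eigenvalues. By interlacing, so does every principal submatrix.

Start with $X=[N]$. As long as some subset of $X$ of size at least $\sqrt{|X|}$ spans a submatrix with a smaller maximum entry, replace $X$ by this subset. This happens at most $q$ times, so in the end $\log|X|=\Omega(k^{4/5})$. Since $|X|>k$, the maximum entry on $X$ is positive, and we may scale it to be $1$. Call $\{u,v\}\subseteq X$ \emph{heavy} if $M_{uv}=1$. Every subset of $X$ of size at least $\sqrt{|X|}$ contains a heavy set.

\begin{claim}\label{cl:factor}
There are a set $Z\subseteq X$ with $|Z|\geq\frac14e^{-k^{3/4}}|X|$, a number $\mu$, and unit vectors $a_u,b_u$ for $u\in Z$, such that $M_{uv}=\mu+17k^{1/4}\langle a_u,b_v\rangle$ for all $u,v\in Z$.
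\end{claim}

\begin{proof}
Put $\beta=k^{-3/4}$. For non-empty $Y\subseteq X$, let $\mu(Y)=|Y|^{-2}\sum_{u,v\in Y}M_{uv}\in[0,1]$. Choose $Y$ minimising $\mu(Y)-\beta\log|Y|$. Comparing with $X$ shows that $|Y|\geq e^{-1/\beta}|X|$. Let $\mu=\mu(Y)$, let $M'$ be obtained from $M[Y\times Y]$ by subtracting $\mu$ from every entry, and let $F(z)=z^TM'z$.

If $z$ is the indicator vector of a subset of $Y$ of size $\theta|Y|>0$, then minimality gives
$$F(z)\geq-\beta|Y|^2\theta^2\log(1/\theta)\geq-\beta|Y|^2/4.$$
The diagonal of $M'$ is non-positive, so $F$ is concave in each coordinate, and this bound extends to all $z\in[0,1]^Y$. Since $F(\one)=0$, every $x\in[-1,1]^Y$ satisfies
$$F(x)=2F\left(\frac{\one+x}{2}\right)+2F\left(\frac{\one-x}{2}\right)\geq-\beta|Y|^2.$$
Apply Theorem \ref{thm:JTY} to $-M'$ with $n'=\lceil|Y|/2\rceil$. It gives a principal submatrix $M''$ of $M'$ of order $n'$ whose eigenvalues are all at least $-2\beta|Y|\geq-4\beta n'$.

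The matrix $M''$ has at most $k+1$ negative eigenvalues and has non-positive trace. Hence the absolute values of its eigenvalues sum to at most $8(k+1)\beta n'$. The spectral decomposition gives vectors with $M''_{uv}=\langle a_u,b_v\rangle$, $|a_u|=|b_u|$ and $\sum_u|a_u|^2\leq8(k+1)\beta n'$. Let $Z$ be the set of indices with $|a_u|^2\leq17k^{1/4}$, so that $|Z|\geq n'/2$. Using one new coordinate for the $a_u$ and another for the $b_u$, we can make all squared lengths equal to $17k^{1/4}$. It remains to normalise.
\end{proof}

List the distinct entries of $M[X\times X]$ in increasing order, and split the list at every gap larger than $k^{-1/2}/(4q)$. We call the pieces \emph{clusters}. Each cluster has diameter at most $k^{-1/2}/4$.

\begin{claim}\label{cl:rect}
Any non-empty $X_1,X_2\subseteq Z$ have subsets $X_i'\subseteq X_i$ with $|X_i'|\geq e^{-O(k^{3/4}\log k)}|X_i|$ such that all but a $k^{-2}$ fraction of the entries of $M[X_1'\times X_2']$ lie in one cluster.
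\end{claim}

\begin{proof}
Take $t$ independent uniformly random half-spaces through the origin. Let $X_1'$ consist of those $u\in X_1$ for which $a_u$ lies in all of them, and define $X_2'$ in the same way using the $b_v$. Then $(u,v)\in X_1'\times X_2'$ with probability $\phi_{uv}^t$, where
$$\phi_{uv}=\frac14+\frac{1}{2\pi}\arcsin\frac{M_{uv}-\mu}{17k^{1/4}}\in\left[\frac15,\frac13\right].$$
For each cluster $C$ occurring in $X_1\times X_2$, let $w_C(t)$ be the expected number of surviving entries in $C$. If $C$ lies above $C'$, then increasing $t$ by one multiplies $w_C(t)/w_{C'}(t)$ by at least $1+\Omega(k^{-3/4})$. So this ratio lies in $[k^{-3},k^3]$ for only $O(k^{3/4}\log k)$ values of $t$. Consequently, for some $t=O(k^{3/4}\log k)$, one cluster outweighs each of the others by a factor of $k^3$.

Let $T=|X_1'||X_2'|$, and let $T'$ count the surviving entries outside this cluster. Then
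$$\mathbb{E}(T-k^2T')\geq\tfrac12\mathbb{E}T\geq\tfrac12\cdot5^{-t}|X_1||X_2|,$$
and any outcome which attains this bound has the required properties.
\end{proof}

Let $\Gamma=\exp(C_qk^{3/4}\log k)$, where $C_q$ is a large constant. We show by induction on $j$ that if $2^j\leq4k$, then every subset of $Z$ of size at least $\Gamma^j\sqrt{|X|}$ contains $2^j$ disjoint heavy sets such that the four entries between any two of them lie in a common cluster. We have already seen this for $j=0$.

For $j\geq1$, split the subset into halves $X_1,X_2$ and apply Claim \ref{cl:rect}. At least half of the rows of $M[X_1'\times X_2']$ have at most $2k^{-2}|X_2'|$ entries outside the dominant cluster. Find $2^{j-1}$ heavy sets among these rows by induction. Delete from $X_2'$ every column in which one of the $2^j$ chosen rows has an exceptional entry. At least half of $X_2'$ remains, and we find the other $2^{j-1}$ heavy sets there.

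Now let $s$ be the power of two with $2k<s\leq4k$. Since $\log|X|=\Omega(k^{4/5})$, the set $Z$ is large enough to contain $s$ such heavy sets $\{u_i,v_i\}$. On the span of the vectors $\chi_{u_i}-\chi_{v_i}$, the quadratic form of $M$ has matrix $-2I+E$, where $E$ has zero diagonal and entries of absolute value at most $k^{-1/2}/2$. The squares of the eigenvalues of $E$ sum to at most $s^2/(4k)\leq s$, so at most $s/4$ of these eigenvalues are at least $2$. Thus $M$ is negative definite on a subspace of dimension at least $3s/4>k$, a contradiction.
\end{proof}

\section{From eigenvalues to fractional cuts}\label{sec:fractional}

The next lemma is our version of the saturation argument of \cite{JTY}. To handle several forms at once, we weight each of them by its current excess, as in Blackwell's approachability theorem \cite{Blackwell}.

\begin{lemma}\label{lem:walk}
Let $N$ be sufficiently large in terms of $\ell$. Let $\cP$ be a partition of $U\subseteq V$, let $y\in[-1,1]^V$, and let at most $\frac12(\log N)^{5/4}$ linear functionals be given. Then there is a balanced vector $\Delta$, on which the functionals vanish, such that $Q(\Delta)\leq\one$, $y+\Delta\in[-1,1]^V$, and $y+\Delta$ has fewer than $N$ unsaturated coordinates in each class.
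\end{lemma}

\begin{proof}
Consider the balanced vectors $\Delta$ on which the functionals vanish and for which
$$y+\Delta\in[-1,1]^V\qquad\text{and}\qquad|Q(\Delta)^+|^2\leq\frac{|\Delta|^2}{4n}.$$
They form a compact set containing $0$, so we can choose one with $|\Delta|$ maximal. As $|\Delta|^2\leq4n$, we have $Q(\Delta)\leq\one$.

Suppose that some class contains a set $S$ of $N$ unsaturated coordinates of $y+\Delta$. Let $c=Q(\Delta)^+$. The matrix $\sum_ic_iA_i$ is non-negative, has zero diagonal, and has at most $2^\ell$ distinct entries. By Theorem \ref{thm:inertia}, we have $\langle c,Q(z)\rangle\leq0$ for all $z$ in a subspace of $\R^S$ of dimension at least $(\log N)^{5/4}$. This subspace contains a non-zero balanced $z$ on which the functionals vanish and which satisfies $B(\Delta,z)=0$ and $\langle\Delta,z\rangle=0$. Then $Q(\Delta+tz)\leq c+t^2Q(z)$, so
$$|Q(\Delta+tz)^+|^2\leq|c|^2+t^4|Q(z)|^2,\qquad\text{while}\qquad|\Delta+tz|^2=|\Delta|^2+t^2|z|^2.$$
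For small $t>0$, the vector $\Delta+tz$ contradicts the choice of $\Delta$.
\end{proof}

\section{Absorbing the rounding errors}\label{sec:absorb}

Throughout this section, $n$ is sufficiently large in terms of $\ell$, and we put
$$L=\log n\qquad\text{and}\qquad\eps=\frac{1}{10\ell}.$$
We prove the following proposition. It says that if the values of a partition cannot be destroyed by refining it, then any moderate error in their span can be corrected up to a constant.

\begin{proposition}\label{prop:absorb}
Let $K$ be an integer with $\exp(L^{0.9})\leq K\leq\exp(L^{0.95})$. Let $U\subseteq V$ with $|V\setminus U|\leq K$, and let $x^0\in\{0,\pm1\}^V$ have support $V\setminus U$. Let $\cQ$ be a partition of $U$ into at most $K$ classes of even size, and let $W$ be a non-zero subspace with a basis $w_1,\dots,w_d\in\cA$. Assume that
\begin{enumerate}
\item[(i)] $W$ contains all values of $\cQ$, and $B(\xi,x^0)\in W$ for every pair $\xi$;
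\item[(ii)] $w_1,\dots,w_d$ are values of every refinement of $\cQ$ with at most $K^{\log L}$ classes.
\end{enumerate}
Then for every $e\in W$ with $|e|\leq K$, there is $x\in\{\pm1\}^V$ such that $x-x^0$ is balanced and
$$Q(x)\leq Q(x^0)+e+4\ell\one.$$
\end{proposition}

We work in this setting for the rest of the section. Pairs and balanced vectors always refer to $\cQ$.

\subsection{Choosing signs from the top down}

Let $\Sigma_0$ be a positive definite operator on $W$. Given vectors $g_{j,a}\in W$ for $j\in[t]$ and $a\in[d]$, define
\begin{equation}\label{eq:sigma}
\Sigma_j=\frac{1}{1+\eps^3}\Big(\Sigma_{j-1}+\sum_{a=1}^dg_{j,a}g_{j,a}^T\Big)+L^{-4}\sum_{i=0}^{j-1}\Sigma_i,\qquad\|z\|_{(j)}^2=z^T\Sigma_j^{-1}z.
\end{equation}
We call $j$ the \emph{level}. The last term in $\Sigma_j$ ensures that
\begin{equation}\label{eq:monotone}
\|z\|_{(j)}\leq L^2\|z\|_{(i)}\qquad\text{for }i\leq j.
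\end{equation}

\begin{lemma}\label{lem:signs}
Let $t\leq L^{3/2}$, and assume that $\|g_{j,a}\|_{(j-1)}\leq\eps$ for all $j$ and $a$. For $0\leq j\leq t$, let $p_j\in W$ be a function of signs $s_{i,a}\in\{\pm1\}$ with $i>j$, which always satisfies $\|p_j\|_{(j)}\leq\eps^4$. Then the signs can be chosen so that
$$\Big\|\sum_{j=0}^tp_j+\sum_{j=1}^t\sum_{a=1}^ds_{j,a}g_{j,a}\Big\|_{(0)}\leq\frac1\eps.$$
\end{lemma}

\begin{proof}
We go through the levels $j=t,\dots,1$, carrying a vector $z$ with $\|z\|_{(j)}\leq1/\eps$. Initially $z=p_t$. At level $j$, let $u=\Sigma_j^{-1}z$. By \eqref{eq:sigma}, we have $z=z'+\sum_a\alpha_ag_{j,a}+\sum_{i<j}z_i$, where
$$z'=\frac{\Sigma_{j-1}u}{1+\eps^3},\qquad\alpha_a=g_{j,a}^T\Sigma_{j-1}^{-1}z',\qquad z_i=L^{-4}\Sigma_iu.$$
As $u^T\Sigma_ju\leq\eps^{-2}$, these satisfy $\|z'\|_{(j-1)}^2\leq\eps^{-2}/(1+\eps^3)$, $|\alpha_a|\leq1$ and $\|z_i\|_{(i)}\leq L^{-2}/\eps$. We postpone each $z_i$ to level $i$.

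If the signs $s_{j,a}$ are chosen independently with means $-\alpha_a$, then $z''=z'+\sum_a(\alpha_a+s_{j,a})g_{j,a}$ satisfies
$$\mathbb{E}\|z''\|_{(j-1)}^2\leq\frac{\eps^{-2}}{1+\eps^3}+d\eps^2\leq\Big(\frac1\eps-2\eps^4\Big)^2.$$
Fix signs for which $z''$ obeys this bound. The new $z$ is the sum of $z''$, $p_{j-1}$, and all vectors postponed to level $j-1$. The latter have total norm at most $tL^{-2}/\eps\leq\eps^4$, so $\|z\|_{(j-1)}\leq1/\eps$. At the end, $z$ is the sum in the statement.
\end{proof}

\subsection{Switches built from pairs}\label{sec:built}

We first construct the vectors which will remove the last, polylogarithmic, part of the error. Let $J=\lceil31\log_2L\rceil$ and $b=\lceil(\log L)^2\rceil$.

\begin{lemma}\label{lem:fine}
There are pairwise disjoint balanced vectors $X_{a,j,r},Y_{a,j,r}\in\{0,\pm1\}^V$, for $a\in[d]$, $0\leq j\leq J$ and $r\in[b]$, such that $B(X_{a,j,r},Y_{a,j,r})=2^jw_a$, and $B$ vanishes on any other two distinct vectors of the family. Moreover, every vector $Z$ of the family satisfies
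$$B(Z,x^0)=0,\qquad Q(Z)\leq0\qquad\text{and}\qquad h(Z)=O(2^{J/2}L).$$
\end{lemma}

\begin{proof}
We treat the triples $(a,j,r)$ in turn, building $X=X_{a,j,r}$ and $Y=Y_{a,j,r}$ from zero in $2^j$ steps. In each step, refine $\cQ$ according to the vectors $B(Z,\chi_v)$, where $Z$ ranges over $x^0$, the finished vectors, and the current $X$ and $Y$. Also make every used vertex a singleton. This gives at most $K^{O(1)}\exp(O(bJ^2))=K^{O(1)}$ classes. By (ii), the refinement has disjoint pairs $\xi,\eta$ with $B(\xi,\eta)=w_a$, and these satisfy $B(Z,\xi)=B(Z,\eta)=0$ for all the above $Z$.

Add $(s\xi,s\eta)$ to $(X,Y)$, where $s$ is a uniformly random sign. This increases $B(X,Y)$ by $w_a$, and it does not increase $Q(X)$ or $Q(Y)$. For each $v$, the coordinates of $B(X,\chi_v)$ and $B(Y,\chi_v)$ are martingales with steps of size at most $1$. By Azuma's inequality and a union bound, the heights are as claimed with positive probability.
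\end{proof}

We fix these $O((\log L)^3)$ vectors and call them \emph{fine}. For larger vectors, exact orthogonality would require too many classes. We obtain approximate orthogonality by another saturation argument.

\begin{lemma}\label{lem:coarse}
Let $1\leq D\leq K^{10}$, and let $\mathcal Z$ be a set of $O(\log K)$ vectors whose supports have total size $K^{O(1)}$. Then there are balanced $\Xi,H\in\{0,\pm1\}^V$, disjoint from each other and from the vectors in $\mathcal Z$, such that $|B(\Xi,H)-Dw_a|=O(\sqrt DL^3)$, where $a\in[d]$ is any given index. Moreover, each $R\in\{\Xi,H\}$ has support of size $O(D+L)$ and satisfies
$$B(R,x^0)=0,\qquad Q(R)\leq O(\sqrt DL^3)\one,\qquad h(R)=O(\sqrt DL^2),$$
and $|B(R,Z)|\leq h(Z)L$ for every $Z\in\mathcal Z$.
\end{lemma}

\begin{proof}
Let $k=2\ell|\mathcal Z|+3\ell+2$, so $k=O(\log K)=o(L)$. We maintain disjoint pairs $\xi_i,\eta_i$ with $B(\xi_i,\eta_i)=w_a$, together with coefficients $z_i\in[-1,1]$. Put $X=\sum z_i\xi_i$ and $Y=\sum z_i\eta_i$, and call $i$ \emph{active} if $|z_i|<1$. We start with no indices.

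Whenever there are fewer than $k$ active indices, we add a new one with coefficient $0$, as follows. Refine $\cQ$ according to $B(x^0,\chi_v)$, and according to $B(\chi_u,\chi_v)$ for every vertex $u$ of an active pair. Make singletons of all vertices used by $\mathcal Z$ or by earlier pairs. There are at most $K^{O(1)}2^{4\ell k}=K^{O(1)}$ classes, so (ii) provides the two new pairs. By construction, $B$ vanishes on any two pairs with different active indices, and $B(\xi_i,x^0)=B(\eta_i,x^0)=0$.

When there are $k$ active indices, choose a non-zero vector $\zeta$ supported on them such that $X'=\sum\zeta_i\xi_i$ and $Y'=\sum\zeta_i\eta_i$ satisfy
$$B(X,X')=B(Y,Y')=B(X,Y')+B(X',Y)=0,\qquad\langle z,\zeta\rangle=0,$$
and $B(X',Z)=B(Y',Z)=0$ for all $Z\in\mathcal Z$. These are $k-1$ linear equations. The line through $z$ in direction $\zeta$ meets the cube in a segment. Move $z$ to a random endpoint of this segment, with probabilities chosen so that the expected change is zero. This saturates a new coefficient. We have $Q(X'),Q(Y')\leq0$ and $B(X',Y')=|\zeta|^2w_a$, so the following relations are preserved:
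$$Q(X)\leq0,\qquad Q(Y)\leq0,\qquad B(X,Y)=|z|^2w_a,\qquad B(X,Z)=B(Y,Z)=0\quad(Z\in\mathcal Z).$$

Stop as soon as $|z|^2\geq D$. This takes at most $\lceil D\rceil$ moves and uses at most $D+k$ indices, so $|z|^2\leq D+k$. The coordinates of $B(X,\chi_v)$ and $B(Y,\chi_v)$ are martingales with steps of size at most $2k$. Hence $h(X),h(Y)=O(\sqrt DL^2)$ with positive probability. Obtain $\Xi$ and $H$ from $X$ and $Y$ by dropping the active terms. Since $\|X-\Xi\|_1,\|Y-H\|_1\leq2k\leq L$, all the assertions follow.
\end{proof}

We now define the lower levels of switches. Let $\sigma_0=L^{30}$ and $\Sigma_0=\sigma_0^2\sum_aw_aw_a^T$. Given $\Sigma_{j-1}=\sigma_{j-1}^2\sum_aw_aw_a^T$, put
$$D_j=\eps\sigma_{j-1}\qquad\text{and}\qquad g_{j,a}=D_jw_a.$$
Then $\|g_{j,a}\|_{(j-1)}=\eps$. By \eqref{eq:sigma}, we have $\Sigma_j=\sigma_j^2\sum_aw_aw_a^T$, where $1+\Omega(1)\leq\sigma_j/\sigma_{j-1}\leq2$. Stop at the first level $m$ with $\sigma_m\geq K^{10}$, so that $m=O(\log K)$.

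For $(j,a)\in[m]\times[d]$, in lexicographic order, apply Lemma \ref{lem:coarse} with $D=D_j$, letting $\mathcal Z$ consist of the fine vectors and the outputs of all earlier applications. Call the resulting vectors the \emph{switch} $\Xi_{j,a}$ and the \emph{driver} $H_{j,a}$. We colour the drivers immediately, setting $x^1=x^0+\sum_{j,a}H_{j,a}$. By Lemma \ref{lem:coarse},
\begin{equation}\label{eq:x1}
Q(x^1)\leq Q(x^0)+K^6\one\qquad\text{and}\qquad h(x^1)\leq K^6.
\end{equation}

\subsection{Switches built from fractional cuts}

Call a vertex of $U$ \emph{free} if it is not in the support of a fine vector, a switch or a driver. Every class contains an even number of free vertices. The higher levels are built by a random process which maintains the following data.
\begin{itemize}
\item The number $j$ of completed levels, initially $m$, and a fixed orthonormal basis of $(W,\|\cdot\|_{(j)})$.
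\item Unfinished switches $\Xi_{j+1,1},\dots,\Xi_{j+1,d}$, which are zero when a new level is started.
\item A vector $x=x^1+y$, where $y$ is balanced and supported on the free vertices. Initially $y=0$.
\end{itemize}
Let $\pi$ be the orthogonal projection onto $W$. For $z\in\R^V$, define
$$\mu(z)=\max_\xi\|\pi B(\xi,z)\|_{(j)},$$
where $\xi$ ranges over the pairs of free vertices, and $\mu(z)=0$ if there are none. The process repeats the following two steps.

\medskip
\noindent\emph{Extraction step, made when $\mu(x)\geq L^{-10}$.} Take a pair $\xi=\chi_u-\chi_v$ attaining $\mu(x)$. After possibly swapping $u$ and $v$, some coordinate of $\pi B(\xi,x)$ in the fixed basis, say the $a$th, is at least $\mu(x)/\sqrt d$. Add $\xi$ to $\Xi_{j+1,a}$, so that $u$ and $v$ are no longer free. Set $y_u=y_v=0$, and share their former sum equally among the remaining free vertices of their class. (If there are none, this sum is zero.) We call this change of $y$ a \emph{correction}. If now $\max_a\|B(\Xi_{j+1,a},x)\|_{(j)}\geq\eps/2$, then complete level $j+1$ by setting $g_{j+1,a}=B(\Xi_{j+1,a},x)$ for all $a$, and increase $j$ by one.

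\medskip
\noindent\emph{Trial step, made when $\mu(x)<L^{-10}$.} Apply Lemma \ref{lem:walk} with $N=K$ to $y$ and the partition of the free vertices. As linear conditions, require $B(\Delta,x)=0$, and $B(\Delta,Z)=0$ for every fine vector and every finished or unfinished switch $Z$. If $\mu(\Delta)\leq L^{-2}$, then stop the process. Otherwise, add $\pm\lambda\Delta$ to $y$ with a uniformly random sign, where $\lambda=2L^{-10}/\mu(\Delta)\leq2L^{-8}$.

\medskip
We record one observation. Let $y\in[-1,1]^V$ be any balanced vector on the free vertices, and let $\xi$ be any pair of free vertices. The correction $\delta$ for extracting $\xi$ is balanced and has $\|\delta\|_1\leq4\|y\|_\infty$. By (i) and Lemma \ref{lem:pairs}(c), we have $B(\xi,x^1+y+\delta)\in W$. Therefore
\begin{equation}\label{eq:nearW}
|B(\xi,x^1+y)-\pi B(\xi,x^1+y)|=O(1).
\end{equation}
For the same reason, the vectors $B(\Xi_{j+1,a},x)$ above lie in $W$.

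\begin{claim}\label{cl:process}
With positive probability, the process is well defined and stops after $O(L^{11})$ steps and $O(L)$ levels, and the following hold.
\begin{enumerate}
\item[(a)] We always have $\|y\|_\infty\leq2/L$.
\item[(b)] For each $j$, the values of $\mu(x)$ before the extraction steps that build level $j+1$ sum to $O(1)$.
\item[(c)] Every completed level satisfies $\|g_{j+1,a}\|_{(j)}\leq\eps$ for all $a$.
\end{enumerate}
\end{claim}

\begin{proof}
Abort the process if (a) fails, if it makes $L^{12}$ steps, or if it reaches level $\lfloor L^{1.1}\rfloor$. Until then, Lemma \ref{lem:walk} applies in every trial step, because $(\log K)^{5/4}\geq L^{9/8}$.

Each completed level contains a vector with $\|g_{j+1,a}\|_{(j)}\geq\eps/2$. Hence
$$\frac{\det\Sigma_{j+1}}{\det\Sigma_j}\geq\frac{1+\eps^2/4}{(1+\eps^3)^d}\geq1+\Omega(1).$$
On the other hand, $|g_{j,a}|=O(n^2)$, so \eqref{eq:sigma} shows that every $\Sigma_j$ has trace at most $n^5$. As $\det\Sigma_0\geq1$, there are only $O(L)$ levels.

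By \eqref{eq:monotone} and $\sigma_m\geq K^{10}$, a vector of $W$ of Euclidean length $L^{O(1)}$ has $\|\cdot\|_{(j)}$-norm at most $1/K$ for all $j\geq m$. Call such vectors \emph{negligible}. The total effect of all corrections on $\pi B(\xi,x)$, for any pair $\xi$, is negligible. So is their total effect on $B(\Xi_{j+1,a},x)$.

Initially $\mu(x)<L^{-10}$, by \eqref{eq:x1}. After a trial step which does not stop the process, the triangle inequality gives $L^{-10}<\mu(x)<3L^{-10}$, so the next step is an extraction. Comparing with the most recent trial step and using \eqref{eq:monotone}, we see that $\mu(x)=O(L^{-8})$ at all times. Thus one extraction changes each $\|B(\Xi_{j+1,a},x)\|_{(j)}$ by $o(1)$, while trial steps leave it unchanged. This proves (c).

Consider the sum over $a$ of the $a$th coordinate of $B(\Xi_{j+1,a},x)$. It is zero when the level is started, and it never exceeds $d\eps$. Each extraction increases it by at least $\mu(x)/\sqrt d-O(1/K)\geq\mu(x)/(2\sqrt d)$. This proves (b). It also shows that each level takes $O(L^{10})$ extractions, so there are $O(L^{11})$ steps in total.

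Finally, let $y'$ be the sum of the vectors $\pm\lambda\Delta$ added so far. Each coordinate of $y'$ is a martingale with $O(L^{11})$ steps of size $O(L^{-8})$. By Azuma's inequality, with probability $1-ne^{-\Omega(L^3)}$ we always have $\|y'\|_\infty\leq1/L$. On the free vertices of each class, $y-y'$ is constant and $y$ sums to zero. Hence $\|y\|_\infty\leq2\|y'\|_\infty$. So with positive probability (a) holds, and the process is never aborted.
\end{proof}

Fix such a run. Let $x$, $j$ and $\Delta$ be as in its last trial step. Declare the unfinished switches to form the last level $t=j+1$, with $g_{t,a}=B(\Xi_{t,a},x)$. These vectors also satisfy $\|g_{t,a}\|_{(t-1)}\leq\eps$.

The vector $x^*=x+\Delta$ has $\mu(x^*)\leq2L^{-2}$, and at most $K^2$ of its free coordinates are unsaturated. Round them using Lemma \ref{lem:round}, with the $O(L)$ functionals given by $B(\cdot,x^*)$ and by $B(\cdot,Z)$ for all fine vectors and switches $Z$. We obtain
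$$\bar x=x^*+\delta_1+\delta_2,\qquad\text{where }\|\delta_2\|_1=O(L)\text{ and }\|\delta_1+\delta_2\|_1\leq2K^2.$$
The vector $\bar x$ vanishes on the supports of the fine vectors and switches, and it is saturated everywhere else. Also, $\bar x-x^0$ is balanced.

\begin{claim}\label{cl:errors}
There are $p_m',\dots,p_{t-1}'\in W$ with $\|p_j'\|_{(j)}=O(1/L)$ such that
$$Q(\bar x)+\sum_{j=1}^t\sum_{a=1}^dQ(\Xi_{j,a})\leq Q(x^0)+e+\sum_{j=m}^{t-1}p_j'.$$
\end{claim}

\begin{proof}
Adding $\pm\lambda\Delta$ in a trial step increases $Q(x)$ by at most $\one$, and so does adding the final $\Delta$.

By Lemma \ref{lem:pairs}(b) and \eqref{eq:nearW}, a correction $\delta$ changes $Q(x)$ by $\pi B(\delta,x)$ plus a vector of length $O(1)$. Here $\|\pi B(\delta,x)\|_{(j)}=O(\mu(x)/L)$, by Claim \ref{cl:process}(a). Similarly, as $B(\delta_1,x^*)=0$, the final rounding changes $Q$ by $\pi B(\delta_2,x^*)$ plus a vector of length $O(K^4)$. Here $\|\pi B(\delta_2,x^*)\|_{(t-1)}=O(L\mu(x^*))=O(1/L)$.

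Let $p_j'$ be the sum of the terms $\pi B(\delta,x)$ that arise while level $j+1$ is built, and include $\pi B(\delta_2,x^*)$ in $p'_{t-1}$. By Claim \ref{cl:process}(b), we have $\|p_j'\|_{(j)}=O(1/L)$. Now put
$$q=Q(\bar x)+\sum_{j,a}Q(\Xi_{j,a})-Q(x^0)-e-\sum_jp_j'.$$
The switches above level $m$ have total size $O(L^{11})$. So the estimates above, \eqref{eq:x1} and Lemma \ref{lem:coarse} give $q\leq O(K^6)\one$. By (i) and Lemma \ref{lem:pairs}(d), the vector $q$ is bounded above by an element of $W$. Lemma \ref{lem:hoffman} therefore gives $w\in W$ with $q\leq w$ and $|w|=O(K^6)$. Since $\|w\|_{(m)}=O(K^{-4})$, we may add $w$ to $p_m'$.
\end{proof}

\subsection{Completing the cut}

\begin{proof}[Proof of Proposition \ref{prop:absorb}]
For signs $s_{j,a}$, let $x'=\bar x+\sum s_{j,a}\Xi_{j,a}$. Expanding $Q(x')$ and using Claim \ref{cl:errors}, we get
$$Q(x')\leq Q(x^0)+e+\sum_{j=m}^{t-1}p_j'+\sum_{j=1}^tp_{j-1}''+\sum_{j,a}s_{j,a}g_{j,a},$$
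where, with the lexicographic order on indices,
$$p_{j-1}''=\sum_as_{j,a}\Big(B(\Xi_{j,a},\bar x)-g_{j,a}+\sum_{(i,c)>(j,a)}s_{i,c}B(\Xi_{j,a},\Xi_{i,c})\Big).$$
The vector $p''_{j-1}$ lies in $W$ and depends only on the signs at levels $j$ and above. We show that it is small. Once a switch $\Xi$ is finished, $B(\Xi,\cdot)$ vanishes on all later vectors $\Delta$ and on $\delta_1$. The corrections, the vector $\delta_2$ and the switches above level $m$ have total $\|\cdot\|_1$-norm $O(L^{11})$.

If $j>m$, then $h(\Xi_{j,a})=O(L^{11})$, so $|p''_{j-1}|=O(L^{22})$ and $\|p''_{j-1}\|_{(j-1)}\leq1/K$.

If $j\leq m$, then we must also account for $x^0$, the drivers and the switches up to level $m$. By Lemma \ref{lem:coarse}, we have $B(\Xi_{j,a},x^0)=0$ and $|B(\Xi_{j,a},H_{j,a})-g_{j,a}|=O(\sqrt{D_j}L^3)$. For each of the other $O(L)$ drivers and switches $R$, the same lemma bounds $|B(\Xi_{j,a},R)|$ by $L$ times the height of whichever vector was built first. This is $O(\sqrt{D_j}L^3)$, as the $D_i$ increase. Since $h(\Xi_{j,a})=O(\sqrt{D_j}L^2)$, we obtain $|p''_{j-1}|=O(\sqrt{D_j}L^{13})$. Hence
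$$\|p''_{j-1}\|_{(j-1)}=O\big(L^{13}\sigma_{j-1}^{-1/2}\big)=O(L^{-2}).$$

We can therefore apply Lemma \ref{lem:signs} with $p_j=p_j'+p_j''$, taking undefined terms to be zero. It gives signs for which
$$Q(x')\leq Q(x^0)+e+z,\qquad\text{where }z\in W\text{ and }|z|=O(L^{30})=o(2^J).$$

It remains to add the fine vectors, with suitable signs. Each fine vector $Z$ has $B(Z,x')\in W$, and the same accounting as above gives $|B(Z,x')|=O(h(Z)L^{11})=O(2^{J/2}L^{12})$. Fix $(a,j)$, and write $u_r=B(X_{a,j,r},x')$ and $v_r=B(Y_{a,j,r},x')$. By Lemma \ref{lem:fine}, whatever signs the other fine vectors receive, adding $\sum_r(\alpha_rX_{a,j,r}+\beta_rY_{a,j,r})$ with $\alpha_r,\beta_r\in\{\pm1\}$ increases $Q$ by at most
\begin{equation}\label{eq:block}
\sum_{r=1}^b\alpha_r(u_r+\beta_r2^jw_a)+\sum_{r=1}^b\beta_rv_r.
\end{equation}

The subset sums of the integer vectors $u_r+2^jw_a$ take only $L^{O(1)}<2^b$ values. So there is a non-zero $\gamma\in\{0,\pm1\}^b$ with $\sum_r\gamma_r(u_r+2^jw_a)=0$, and we may assume that $\gamma_{r_0}=-1$ for some $r_0$. Let $\tau_{a,j}$ be a sign, to be chosen later. On the support of $\gamma$, set $\alpha_r=\tau_{a,j}\gamma_r$, and set $\beta_r=1$ except that $\beta_{r_0}=-1$. Outside the support of $\gamma$, set $\alpha_r=1$ and let the $\beta_r$ alternate, starting with $1$. Then \eqref{eq:block} equals
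$$\tau_{a,j}2^{j+1}w_a+\theta_{a,j}2^jw_a+z_{a,j},$$
where $\theta_{a,j}\in\{0,1\}$ and $z_{a,j}\in W$ do not depend on $\tau_{a,j}$, and $|z_{a,j}|=O(b2^{J/2}L^{12})$.

Since $2^{J/2}\geq L^{15}$, we have $\sum_{a,j}|z_{a,j}|=o(2^J)$. Thus the resulting vector $x\in\{\pm1\}^V$ satisfies
$$Q(x)\leq Q(x^0)+e+\sum_{a=1}^d\Big(c_a+\sum_{j=0}^J\tau_{a,j}2^{j+1}\Big)w_a,$$
where the numbers $c_a$ do not depend on the $\tau_{a,j}$, and $|c_a|\leq(2+o(1))2^J$. The sum $\sum_j\tau_{a,j}2^{j+1}$ can be any integer congruent to $2$ modulo $4$ of absolute value less than $2^{J+2}$. Hence we can make each bracket at most $2$ in absolute value. As $w_a\in\cA$, this gives $Q(x)\leq Q(x^0)+e+4d\one$. Finally, $x-x^0$ is a sum of balanced vectors, so it is balanced.
\end{proof}

\section{Simultaneous bisections}\label{sec:main}

We now prove Theorem \ref{thm:parts}, in a form that is suitable for induction.

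\begin{proof}[Proof of Theorem \ref{thm:parts}]
Let $n_0$ be sufficiently large in terms of $\ell$ and $p$. We prove the following statement by induction on $n$, allowing some of the parts $V_j$ to be empty.
\begin{quote}
For every subspace $W_0$ spanned by a subset of $\cA$, there are $x\in\{\pm1\}^V$ and $w_0\in W_0$ such that $x$ bisects every $V_j$ and
$$Q(x)\leq w_0+C(W_0)\one,\qquad\text{where }C(W_0)=n_0^2+4\ell(\ell-\dim W_0).$$
\end{quote}
The theorem is the case $W_0=\{0\}$. The statement is trivial for $n\leq n_0$, so let $n>n_0$ and $L=\log n$.

\medskip
\noindent\emph{A stable partition.} Let $K_0=\lceil\exp(L^{0.9})\rceil$ and $K_{i+1}=K_i^{\lceil\log L\rceil^2}$. Start with $i=0$ and the partition $V_1,\dots,V_p$. If the current partition has a refinement with at most $K_{i+1}$ classes and with fewer values, then pass to this refinement and increase $i$ by one. This happens at most $5^\ell$ times. We end with a partition $\cP$ into at most $K_i$ classes such that every refinement with at most $K_{i+1}$ classes has the same values as $\cP$. Let $W$ be the span of these values. Note that $\log K_{i+1}\leq L^{0.95}$.

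\medskip
\noindent\emph{Reduction to a small set.} Let $S_0$ contain one vertex from each odd class of $\cP$ and two vertices from each even class. Split $V\setminus S_0$ into disjoint pairs. Among any $k=K_i^2$ of these pairs, there are two different subsets whose sums $Z$ give the same tuple $(B(Z,\chi_s))_{s\in S_0}$, since $(2k+1)^{2\ell K_i}<2^k$. Their difference is a non-empty signed sum $Z$ of pairs with $B(Z,\chi_s)=0$ for all $s\in S_0$. Call it a \emph{group}. Remove groups one at a time until fewer than $k$ pairs remain, and let $S$ consist of $S_0$ and the vertices of these remaining pairs. Then $|S|\leq3K_i^2<n$.

Every $s\in S$ lies in the same class as some $s'\in S_0$. Hence every group $Z$ satisfies
\begin{equation}\label{eq:group}
B(Z,\chi_s)=B(Z,\chi_s-\chi_{s'})\in W\qquad\text{for all }s\in S.
\end{equation}
Apply the induction hypothesis to the graphs induced on $S$ and the subspace $W_0+W$. Extend the resulting vector by zeros, and call it $x_S$.

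Next, refine the partition of $V\setminus S$ according to $B(x_S,\chi_v)$. This gives $r=K_i^{O(1)}$ classes. To each group, assign the vector in $\mathbb{F}_2^r$ which records the parities of the intersections of its support with these classes. The sum of all these vectors is also the sum of at most $r$ of them. Let $x^0$ be the sum of $x_S$ and the corresponding groups, and let $U$ be the complement of the support of $x^0$. Then $|V\setminus U|=K_i^{O(1)}$, and the refined partition induces a partition $\cQ$ of $U$ into classes of even size.

Every pair $\xi$ of $\cQ$ has $B(\xi,x_S)=0$, so $B(\xi,x^0)\in W$ by Lemma \ref{lem:pairs}(c). Moreover, by \eqref{eq:group} and Lemma \ref{lem:pairs}(d), there are $w_0\in W_0$ and $e\in W$ such that
$$Q(x^0)\leq w_0-e+C(W_0+W)\one.$$
By Lemma \ref{lem:hoffman}, we may assume that $|e|=O(|Q(x^0)|)=K_i^{O(1)}$.

\medskip
\noindent\emph{Extension.} Consider any $x\in\{\pm1\}^V$ for which $x-x^0$ is balanced with respect to $\cQ$. It has the same sum as $x_S$ on each $V_j$, so it bisects every $V_j$. By Lemma \ref{lem:pairs}(d), the vector $Q(x)-Q(x^0)$ is bounded above by an element of $W$. If $W\subseteq W_0$, then any such $x$ completes the proof.

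Otherwise $W\neq\{0\}$ and $C(W_0+W)+4\ell\leq C(W_0)$. We apply Proposition \ref{prop:absorb}, taking $K$ to be a sufficiently large constant power of $K_i$, and $w_1,\dots,w_d$ to be a basis of $W$ consisting of values of $\cP$. We have already checked (i). For (ii), take a refinement of $\cQ$ with at most $K^{\log L}$ classes, and add the vertices of $V\setminus U$ as singletons. This gives a refinement of $\cP$ with at most $K_{i+1}$ classes, which therefore has the same values as $\cP$. The proposition now yields $x$ with
$$Q(x)\leq Q(x^0)+e+4\ell\one\leq w_0+C(W_0)\one,$$
as required.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:matrices}]
Let $V_1$ be the set of rows and $V_2$ the set of columns. According to its entries, each $M_i$ splits the complete bipartite graph between $V_1$ and $V_2$ into three graphs. Apply Theorem \ref{thm:parts} to these $3\ell$ graphs, and let $(x,y)$ be the sign vector of the resulting cut. For fixed $i$, let $q_{-1},q_0,q_1$ be the sums of $x_uy_v$ over the edges of the three graphs. Each of them is bounded above by $O_\ell(1)$. Their total is $(\sum_ux_u)(\sum_vy_v)\in[-1,1]$, so each of them is also bounded below by $-O_\ell(1)$. Hence $|x^TM_iy|=|q_1-q_{-1}|=O_\ell(1)$.
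\end{proof}

\section{Concluding remarks}

The constant in Theorem \ref{thm:main} must satisfy $f(\ell)=\Omega(\sqrt\ell)$. To see this, take a Hadamard matrix of order $h$, where $\binom N2\leq h\leq N^2$, and assign distinct columns to the edges of $K_N$. Each row splits $K_N$ into two graphs, giving $\ell=2h$ graphs in total. Fix $x\in\{\pm1\}^N$, and for each row let $q_+$ and $q_-$ be the sums of $x_ux_v$ over the edges of its two graphs. We always have $q_++q_-\geq-N/2$. By the orthogonality of the columns, some row has $|q_+-q_-|\geq\binom N2^{1/2}$. For this row, $\max(q_+,q_-)=\Omega(N)$.

Our proof gives a far larger value of $f(\ell)$, and we have made no attempt to optimise it. It would be interesting to decide whether $f(\ell)$ can be taken to be polynomial in $\ell$, or even $O(\sqrt\ell)$.

K\"uhn and Osthus \cite{KO} also considered partitions into $k$ parts, and showed that one can cut at least $(1-1/k)e(G_i)-\sqrt{2\ell e(G_i)}$ edges of each $G_i$. When $k$ is a power of two, we can apply Theorem \ref{thm:main} repeatedly to the graphs of uncut edges and take the common refinement of the cuts. This reduces the error term to $2f(\ell)$. We have not proved a bounded error term for other values of $k$, although we expect one to hold.

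\end{document}
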